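\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
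\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Toeplitz+Hankel determinants with non-even Fisher--Hartwig symbols]{Asymptotic analysis of Toeplitz+Hankel determinants with non-even Fisher--Hartwig symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gharakhloo and Its studied the ratios of consecutive Toeplitz+Hankel determinants with symbols $\phi$ and $d\phi$, where $\phi$ and $d$ are analytic, $d(z)d(1/z)=1$, and four genericity conditions hold. In this article we remove the genericity conditions, correct the resulting formula, and allow $\phi$ to have finitely many Fisher--Hartwig singularities. We obtain the asymptotics of the determinants themselves, including the constant. The symbol need not be even, the singularities may lie anywhere, and their exponents are restricted only by integrability. This gives a Toeplitz+Hankel analogue of the Basor--Tracy formula and answers a question raised by Basor and Ehrhardt and by Gharakhloo and Its.
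\end{abstract}

\maketitle

{\footnotesize
\noindent\textbf{2020 Mathematics Subject Classification:} 15B05, 47B35, 41A60, 42C05.

\noindent\textbf{Keywords:} Toeplitz+Hankel determinants $\cdot$ Fisher--Hartwig singularities $\cdot$ Fredholm determinants\par}

\tableofcontents

\section{Introduction}

Determinants of sums of Toeplitz and Hankel matrices express averages over the orthogonal and symplectic groups \cite{BR} and the magnetization of the Ising model in a half-plane \cite{CHM}. Write $f_k$ for the Fourier coefficients of a function $f$ on the unit circle $\T$, and put $\tilde f(z)=f(1/z)$. For symbols $\phi,w\in L^1(\T)$ and offsets $r,s\in\Z$, let
\begin{equation}
D_n[\phi,w;r,s]:=\det\{\phi_{j-k+r}+w_{j+k+s}\}_{j,k=0}^{n-1},\qquad
h_n^{(r,s)}:=\frac{D_{n+1}[\phi,w;r,s]}{D_n[\phi,w;r,s]}.
\end{equation}
The ratios $h_n^{(r,s)}$ are the norms of the associated orthogonal polynomials \cite{GI}. A symbol is of \emph{Szeg\H{o} type} if it is analytic and nonzero near $\T$ and has winding number zero.

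The main theorem of Gharakhloo and Its \cite[Theorem 2.6]{GI2} concerns the leading behavior of $h_n^{(0,1)}$ when $w=d\phi$, both $\phi$ and $d$ are of Szeg\H{o} type, $d\tilde d=1$, and four auxiliary sequences obey exponential lower bounds. Our aim is to treat the same determinants without these bounds and with arbitrary Fisher--Hartwig singularities in $\phi$. We first review what is known.

\subsection{Identical Toeplitz and Hankel symbols}
For smooth $\phi=\pm w$, strong Szeg\H{o} theorems and exact identities of Borodin--Okounkov type are available whether or not $\phi$ is even \cite{BE01,BE09,Betea,BEV}. For \emph{even} Fisher--Hartwig symbols the asymptotics were found by Deift, Its and Krasovsky \cite{DIK}. Their reduction to Toeplitz determinants depends on the evenness.

For non-even symbols, Basor and Ehrhardt \cite{BE01} obtained the asymptotics of $D_n[\phi,\phi;0,1]$ when the singularities are pure jumps of restricted size and no two of them are complex conjugate. They left the case of two conjugate jumps open, apart from special examples at $\pm i$.

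\subsection{Distinct Toeplitz and Hankel symbols}
Basor and Ehrhardt \cite{BE17} treated $w=d\phi$ when $\phi$ is a smooth function times an even product of root singularities with $|\Re\al|<1/2$. In particular, they found the strong Szeg\H{o} constant in the smooth case. They identified general non-even Fisher--Hartwig symbols as the eventual goal of this line of work. Removing the evenness assumption is also posed as a problem in \cite[Section 5.4]{GI}. The Riemann--Hilbert analysis in \cite{GI,GI2} is confined to symbols of Szeg\H{o} type.

Theorem \ref{main} below removes the restrictions on symmetry, position and size of the singularities.

\subsection{Background}
Let $P$ and $P_n$ be the orthogonal projections of $L^2(\T)$ onto $H^2\cong\ell^2(\Z_{\ge0})$ and onto the polynomials of degree less than $n$. Let $T(a)=\{a_{j-k}\}_{j,k\ge0}$, $T_n(a)=\{a_{j-k}\}_{j,k<n}$ and $H_n(a)=\{a_{j+k+1}\}_{j,k<n}$. For an operator $A$ on $H^2$ put $A_{\ge n}=\{A_{jk}\}_{j,k\ge n}$. The trace norm is $\|\cdot\|_{\rm tr}$, normalized arc length is $dm$, and $G$ is the Barnes function. We use the following known facts.

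\begin{itemize}
\item[(B1)] (Jacobi; see \cite{BEV}.) If $A$ is invertible and $A-I$ is trace class, then $\det\{A_{jk}\}_{j,k<n}=\det A\cdot\det(A^{-1})_{\ge n}$.

\item[(B2)] (Ehrhardt \cite{E}.) If $X,Y$ are bounded and $[X,Y]$ is trace class, then $\det(e^Xe^Ye^{-X-Y})$ is defined and equals $\exp\frac12\tr[X,Y]$. By induction, if all $[X_i,X_j]$ and $\sum X_i$ are trace class, then
\[
\det(e^{X_1}\cdots e^{X_m})=\exp\Big(\tr\sum_i X_i+\frac12\sum_{i<j}\tr[X_i,X_j]\Big).
\]
For smooth symbols, $\tr[T(a),T(b)]=\sum_{k\in\Z}ka_{-k}b_k$.

\item[(B3)] (M.~Riesz; Hunt, Muckenhoupt and Wheeden \cite{HMW}.) The operator $P$ is bounded on $L^q$ for $1<q<\infty$. Its norm on a weighted $L^2$ space is bounded in terms of the $A_2$ characteristic of the weight.

\item[(B4)] (Hadamard's three circles theorem, applied along chains of balls.) Let $\B\subset\cO'\Subset\cO$ be domains in $\C^m$. There is $\vartheta\in(0,1)$ such that every bounded holomorphic $u$ on $\cO$ satisfies $\sup_{\cO'}|u|\le(\sup_{\B}|u|)^\vartheta(\sup_{\cO}|u|)^{1-\vartheta}$.

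\item[(B5)] (See \cite{BS}.) For $\xi=(1-z)^\ga(1-1/z)^\de$ with small $\ga,\de$,
\[
\xi_k=\frac{(-1)^k\,\Gamma(1+\ga+\de)}{\Gamma(1+\ga-k)\Gamma(1+\de+k)},\qquad
\frac{\det T_n(\xi)}{n^{\ga\de}}\to\cG(\ga,\de):=\frac{G(1+\ga)G(1+\de)}{G(1+\ga+\de)}.
\]
\end{itemize}

Several ideas below are borrowed. The derivation of the exact identity follows \cite{BE09,BEV}. Moving the singularities off the circle appears in \cite{BE01}, and Basor and Widom \cite{BW} combined it with the Borodin--Okounkov identity. Analyticity in the exponents was already exploited by Widom \cite{W}. For Toeplitz determinants, the sum over integer shifts of the exponents was conjectured by Basor and Tracy \cite{BT} and proved in \cite{DIK}; its role in the higher order terms is discussed in \cite{K}.

Our route to general exponents is as follows. We prove an expansion to all orders for small exponents and a crude polynomial bound for all exponents, and then interpolate between the two by (B4).

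\section{Main Results}

Throughout, $V$ is analytic near $\T$ and $V_\pm=\sum_{k\ge1}V_{\pm k}z^{\pm k}$. The function $d$ is of Szeg\H{o} type and $d\tilde d=1$. Since $\log d+\log\tilde d$ is a constant in $2\pi i\Z$, we have
\[
d=\chi e^{U-\tilde U},\qquad U=\sum_{k\ge1}U_kz^k,\qquad\chi=d(1)=\pm1.
\]
We assume that
\begin{equation}\label{adm}
s=1,\qquad\text{or}\qquad(s,\chi)=(0,1),\qquad\text{or}\qquad(s,\chi)=(2,-1).
\end{equation}
Let $\iota=1$ if $s=0$ and $\iota=0$ otherwise. Let $\chi_\sigma=\chi\sigma^s$ for $\sigma=\pm1$, and $\chi_\sigma=0$ for all other $\sigma\in\T$. Put $\La=V_++U$ and
\begin{equation}\label{Esm}
\mathcal E[V]:=2^\iota\exp\Big(\sum_{k\ge1}kV_kV_{-k}-\frac12\sum_{k\ge1}k\La_k^2+\frac12\sum_{\sigma=\pm1}\chi_\sigma\La(\sigma)\Big).
\end{equation}

We begin with the setting of \cite{GI2}. Define $N=\diag(2^{-\iota},1,1,\dots)$,
\begin{equation}\label{fg}
f=e^{V_-+U},\qquad g=e^{V_+-V_-+\tilde\La},\qquad\psi=\frac1{fg}=e^{-\La-\tilde\La},
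\end{equation}
and
\[
K:=T(f)\,N\,\{\psi_{j-k}+\chi\psi_{j+k+s}\}_{j,k\ge0}\,N\,T(g)-I.
\]

\begin{theorem}\label{smooth}
Let $\phi=e^V$, let $V$ and $U$ be analytic in $r_0<|z|<1/r_0$, and let $r_0<\varrho<1$. Then $K_{jk}=O(\varrho^{j+k})$ and, for every $n\ge1$,
\begin{equation}\label{BO}
D_n[\phi,d\phi;0,s]=e^{nV_0}\,\mathcal E[V]\,\det(I+K_{\ge n}).
\end{equation}
In particular, the determinant is nonzero for large $n$, and
\[
h_n^{(0,s)}=e^{V_0}\big(1-K_{nn}+O(\varrho^{4n})\big).
\]
\end{theorem}

For $d=\pm1$ the identity \eqref{BO} is in \cite{BE09,Betea,BEV}, and the leading asymptotics for general $d$ are in \cite{BE17}. Here \eqref{BO} serves mainly as the starting point for singular symbols.

Next we introduce the local constants. Exponents $(\ga,\de)$ are related to the usual root and jump parameters by $\ga=\al+\be$ and $\de=\al-\be$. For singularities at $\pm1$ we need
\begin{equation}\label{Cpm}
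C_\pm(\ga,\de):=2^{-\ga(\de-\frac\ga2\mp\frac12)}(2\pi)^{\frac\ga2}\,
\frac{G(1+\ga)\,G(1-\be)\,G(1-\be\mp\frac12)}{G(1+\al)\,G(1+\al\mp\frac12)}.
\end{equation}
For a conjugate pair of singularities, let $\mathsf K_{\ga,\de}$ be the operator on $L^2(0,1)$ with kernel
\[
\frac{\sin\pi\ga}{\pi}\Big(\frac xy\Big)^{\ga}\Big(\frac{1-x}{1+y}\Big)^{\de}\frac1{x+y},
\]
and for small exponents put
\begin{equation}\label{C}
C(\ga_1,\de_1,\ga_2,\de_2):=2^{\ga_1\ga_2}\frac{\cG(\ga_1,\de_1)\cG(\ga_2,\de_2)}{\cG(\ga_1,\ga_2)}
\det\Big[(I-\mathsf K_{\ga_1,\ga_2}\mathsf K_{\ga_2,\ga_1})^{-1}(I-\mathsf K_{\ga_1,\de_1}\mathsf K_{\ga_2,\de_2})\Big].
\end{equation}
These constants come from model determinants. With $\xi^{(j)}=(1-z)^{\ga_j}(1-1/z)^{\de_j}$, let
\[
\Delta_n:=\det\begin{pmatrix}T_n(\xi^{(1)})&H_n(\xi^{(1)})\\H_n(\xi^{(2)})&T_n(\xi^{(2)})\end{pmatrix}.
\]

\begin{theorem}\label{models}
For sufficiently small exponents the determinant in \eqref{C} is well defined, and
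\begin{itemize}
\item[(a)] $D_n[\xi,\pm\xi;0,1]\sim2^{\mp\ga/2}\,C_\pm(\ga,\de)\,n^{\ga(\de-\ga/2\mp1/2)}$;
\item[(b)] $\Delta_n\sim C(\ga_1,\de_1,\ga_2,\de_2)\,n^{\ga_1\de_1+\ga_2\de_2-\ga_1\ga_2}$;
\item[(c)] $C=\cG(\ga_1,\de_1)$ if $\ga_2=0$, while for $\al_1=\al_2=\al$,
\begin{equation}\label{Cprod}
C=2^{\ga_1\ga_2}\,\frac{G(1+\al+\be_1)\,G(1+\al+\be_2)\,G(1-\be_1-\be_2)}{G(1+2\al)}.
\end{equation}
\end{itemize}
\end{theorem}

Now let $Z\subset\T$ be finite and nonempty, and consider
\begin{equation}\label{FH}
\phi(z)=\phi_p(z)=e^{V(z)}\prod_{\tau\in Z}(1-z/\tau)^{\ga_\tau}(1-\tau/z)^{\de_\tau},\qquad p=(\ga_\tau,\de_\tau)_{\tau\in Z}.
\end{equation}
All powers are principal. The symbol is integrable exactly on the convex domain
\[
\cD:=\{p:\ \Re\al_\tau>-\tfrac12\text{ for all }\tau\in Z\}.
\]
Adding points with zero exponents, we assume that $Z$ is closed under conjugation. We set $\ga_\sigma=\de_\sigma=0$ for $\sigma\notin Z$. Define
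\[
\omega_{\tau\sigma}:=\ga_\tau\big(\de_\sigma-\tfrac12\ga_{\bar\sigma}-\tfrac12\chi_\sigma\big),\qquad
\Om(p):=\sum_{\tau\in Z}\omega_{\tau\tau},
\]
\[
E_0(p):=\mathcal E[V]\prod_{\tau\in Z}\Big(e^{\ga_\tau\La(\bar\tau)-\ga_\tau V_-(\tau)-\de_\tau V_+(\tau)}
\prod_{\substack{\sigma\in Z\cup\{\pm1\}\\ \sigma\ne\tau}}(1-\sigma/\tau)^{-\omega_{\tau\sigma}}\Big),
\]
\begin{equation}\label{E}
E(p):=E_0(p)\prod_{\tau\in Z\cap\{\pm1\}}C_{\chi_\tau}(\ga_\tau,\de_\tau)
\prod_{\substack{\tau\in Z\\ \operatorname{Im}\tau>0}}C(\ga_\tau,\de_\tau,\ga_{\bar\tau},\de_{\bar\tau}).
\end{equation}
For $k\in\Z^Z$ write $p+k:=(\ga_\tau+k_\tau,\de_\tau-k_\tau)_{\tau\in Z}$ and $\varpi_k:=\prod_\tau(-\tau)^{k_\tau}$. The following is our main result.

\begin{theorem}\label{main}
The function $C$ extends holomorphically to $\Re\al_1,\Re\al_2>-\frac12$, so that $E$ is holomorphic in $\cD$. Assume \eqref{adm}, and let $p\in\cD$ and $r\in\Z$ be arbitrary. Let $\Om_*$ be the maximum of $\Re\Om(p+k)$ over all $k\in\Z^Z$ with $\sum k_\tau=-r$. Let $\mathcal M$ be the finite set of such $k$ for which $\Re\Om(p+k)>\Om_*-1$. Then, for every $\eta>0$, as $n\to\infty$,
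\begin{equation}\label{mainformula}
\boxed{D_n[\phi,d\phi;r,r+s]=e^{nV_0}\Big(\sum_{k\in\mathcal M}\varpi_k^n\,n^{\Om(p+k)}E(p+k)+O\big(n^{\Om_*-1+\eta}\big)\Big).}
\end{equation}
\end{theorem}

Dividing two consecutive instances of \eqref{mainformula} gives the norms.

\begin{corollary}
Suppose that $\Om_*$ is attained at only one $k$, and that $E(p+k)\ne0$. Then the determinant in \eqref{mainformula} is nonzero for large $n$, and $h_n^{(r,r+s)}=\varpi_ke^{V_0}(1+O(n^{-c}))$ for some $c>0$.
\end{corollary}

\begin{remark}
By \eqref{Cprod}, two conjugate jumps, the case left open in \cite{BE01}, contribute the local factor
\[
n^{-\be_1^2-\be_1\be_2-\be_2^2}\;2^{\be_1\be_2}\,G(1+\be_1)\,G(1+\be_2)\,G(1-\be_1-\be_2).
\]
For $d=1$, $s=1$ and jumps without conjugate pairs, $\Om$ and $E$ reduce to the expressions in \cite{BE01}.
\end{remark}

\begin{remark}
The case $r=0$, $s=1$ covers every $d$ allowed in \cite[Theorem 2.6]{GI2}. We do not treat offset differences outside \eqref{adm}, and we keep the analyticity of $V$ and $d$, which \cite{BE01,BE17,DIK} do not need. Since $E(0)\ne0$, the zeros of $E$ form a proper analytic subset of $\cD$. If all coefficients in \eqref{mainformula} vanish, the theorem gives only an upper bound. We have no product formula for $C$ in general; it is determined by \eqref{C} and analytic continuation.
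\end{remark}

\begin{remark}
Theorem \ref{smooth} gives $h_n^{(0,1)}\to e^{V_0}$. This disagrees with Theorem 2.6 in the September 2025 preprint version of \cite{GI2}, which cannot hold as printed. (We have not compared it with the journal version.) Take $d=1$ and $\phi=1-b/z$ with $b=1/4$. The matrix is unitriangular, so $h_n^{(0,1)}=1$. In the notation of \cite{GI2}, with $\kappa=(1-b^2)^2$, one finds $\al(0)=1$, $C_\rho(0)=-1$ and
\[
\big(\mathcal R_{1,12},\mathcal R_{1,14},\mathcal R_{1,32},\mathcal R_{1,34}\big)(0;n)=(\kappa-1,\ \kappa,\ -1,\ 1)\,b^n.
\]
The four hypotheses hold with $r_*=1/3$, $r_1=r_2=b^2$ and $r_3=r_4=b$. The printed leading term is $(1+(\kappa-1)b)(1-2\kappa)/(\kappa(1-2b))$, which is negative.
\end{remark}

Multiplying $\phi$ by a constant, we assume in all proofs that $V_0=0$.

\section{Proof of Theorem \ref{smooth}}\label{secsmooth}

Let $Jx=\chi z^{-s}\tilde x$ and $\Pi=(I+J)NP$. Then $J^2=I$, and $J$ commutes with multiplication by even functions. In each case of \eqref{adm}, comparing Fourier coefficients shows that $P\Pi=P$, and that $\Pi x=x$ whenever $Jx=x$. Hence
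\[
a\mapsto S(a):=Pa\Pi|_{H^2}=\{a_{j-k}+\chi a_{j+k+s}\}\,N
\]
is a continuous unital homomorphism on even bounded functions.

The matrix $M=\{\phi_{j-k}+(d\phi)_{j+k+s}\}$ acts on $H^2$ by $Mx=P\phi e^U(I+J)e^{-U}x$. Since $\phi e^U=e^{V_--\tilde\La}e^{\La+\tilde\La}$, we obtain
\begin{equation}\label{Afact}
A:=T(e^{-V_+})\,M\,T(e^{-V_-})=e^{-T(V_+)}\,e^{T(V_--\tilde\La)}\,e^{S(\La+\tilde\La)}\,N^{-1}\,e^{-T(U)}\,e^{-T(V_-)}.
\end{equation}
The factors to the left and right of $M$ are lower and upper unitriangular, respectively. So $A$ and $M$ have the same leading principal minors. Inverting \eqref{Afact} gives $A^{-1}=T(f)NS(\psi)T(g)=I+K$.

We compute $\det A$ by (B2). The factor $N^{-1}$ contributes $2^\iota$. The five exponents add up to $S(\La+\tilde\La)-T(\La+\tilde\La)$, which is trace class with trace
\[
\chi\sum_{j\ge0}\La_{2j+s}=\frac12\sum_{\sigma=\pm1}\chi_\sigma\La(\sigma).
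\]
In the traces of commutators we may therefore replace $S$ by $T$. The sums $\sum_{j>i}\tr[X_i,X_j]$ for $i=1,2,3,4$ are
\[
0,\qquad\sum_{k\ge1}k(V_{-k}-\La_k)V_k,\qquad\sum_{k\ge1}k\La_k(V_{-k}-U_k),\qquad-\sum_{k\ge1}kU_kV_{-k}.
\]
Their total is $\sum_{k\ge1}k(2V_kV_{-k}-\La_k^2)$. Thus $\det A=\mathcal E[V]$, and (B1) gives \eqref{BO}.

We now derive an integral formula for $K$. For $|y|<1$, the operator $\Pi$ maps $(1-yz)^{-1}$ to $L(z,y)$, where
\[
L(x,y):=\frac1{1-xy}+\frac{\chi x^{1-s}}{x-y}-\iota.
\]
Hence $\Pi(gz^k)(x)$ is the integral of $\tilde g(y)y^{-k}L(x,y)\frac{dy}{2\pi iy}$ over a circle just inside $\T$. Continue this identity to $|x|>1$ and enlarge the circle to $1<|y|<|x|$. The pole at $y=1/x$ contributes $g(x)x^k$. Next, the $j$-th coefficient of $T(f)NPu$ is
\[
\int_\T u\,(fz^{-j}-R_j)\,dm,\qquad R_j:=\frac\iota2f_j+\sum_{l\ge1}f_{j+l}z^l.
\]
Taking $u=\psi\,\Pi(gz^k)$, we find $K=K'+K''$ with
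\begin{equation}\label{KK}
K'_{jk}=\iint_{1<|y|<|x|}\frac{\tilde g(y)}{g(x)}\,\frac{L(x,y)}{x^jy^k}\,\frac{dy}{2\pi iy}\frac{dx}{2\pi ix},\qquad
K''_{jk}=-\int_\T\psi R_j\,\Pi(gz^k)\,dm.
\end{equation}

Choosing both radii in $(1/\varrho,1/r_0)$ gives $K'_{jk}=O(\varrho^{j+k})$. Let $r_0<\varrho_1<\varrho$. The $l$-th coefficient of $\Pi(gz^k)$ is $O(\varrho_1^{||l|-k|})$, so that of $\psi\Pi(gz^k)$ is $O(\varrho^{||l|-k|})$. Therefore
\[
K''_{jk}=O\Big(\sum_{l\ge0}\varrho_1^{j+l}\varrho^{|l-k|}\Big)=O(\varrho^{j+k}).
\]
Finally, by \eqref{BO} and Cramer's rule, $h_n^{(0,s)}$ is the $(n,n)$ entry of $(I+K_{\ge n})^{-1}$. Since $\|K_{\ge n}\|=O(\varrho^{2n})$, the Neumann series finishes the proof. \qed

\section{Proof of Theorem \ref{models}}

\subsection{Equal root exponents}
Let $F(x)=\Gamma(1+2\al)/(\Gamma(1+\al-x)\Gamma(1+\al+x))$, so that $\xi_k=(-1)^kF(k-\be)$. For half-integers $y$ with $|y|<n$,
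\begin{equation}\label{poly}
F(x-y)=\frac{Q_y(x)}{\Gamma(\al+n+\frac12-x)\,\Gamma(\al+n+\frac12+x)},
\end{equation}
where $Q_y$ is a polynomial of degree $2n-1$ that does not involve $\be$, and $Q_{-y}(x)=Q_y(-x)$. Put
\begin{align*}
A_n(c)&:=\prod_{i,j=0}^{n-1}(i+j+1+c)=\frac{G(2n+1+c)\,G(1+c)}{G(n+1+c)^2},\\
B_n(\ga,\de)&:=\prod_{j=0}^{n-1}\Gamma(1+\ga+j)\Gamma(n+1+\de+j)=\frac{G(n+1+\ga)\,G(2n+1+\de)}{G(1+\ga)\,G(n+1+\de)}.
\end{align*}

Suppose $\al_1=\al_2=\al$. After conjugation by a diagonal matrix of signs, $\Delta_n=\det\{F(x-y)\}$. Here $y$ runs over the half-integers above, and $x$ runs over the $2n$ points $j+\frac12-\be_1$ and $-(j+\frac12-\be_2)$, $0\le j<n$. By \eqref{poly} and the Vandermonde formula, $\Delta_n$ equals $A_n(-\be_1-\be_2)/(B_n(\ga_1,\de_1)B_n(\ga_2,\de_2))$ times a factor depending only on $n$ and $\al$. The matrix is unitriangular when $\ga_1=\ga_2=0$, which determines this factor:
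\begin{equation}\label{Dexact}
\Delta_n=\frac{A_n(-\be_1-\be_2)}{A_n(2\al)}\,\frac{B_n(0,2\al)^2}{B_n(\ga_1,\de_1)B_n(\ga_2,\de_2)}.
\end{equation}
Barnes' asymptotic formula gives $G(n+1+c)/G(n+1)\sim(2\pi)^{c/2}(n/e)^{cn}n^{c^2/2}$. Substituting it in \eqref{Dexact} shows that $\Delta_n$ has the power of $n$ stated in (b), with the right side of \eqref{Cprod} as the constant.

Similarly, $D_n[\xi,\pm\xi;0,1]=\det\{F(x_j-y_k)\mp F(x_j+y_k)\}$ with $x_j=j+\frac12-\be$ and $y_k=k+\frac12$. The polynomials $Q_y\mp Q_{-y}$ are odd for the upper sign and even for the lower one. We obtain a Vandermonde determinant in the $x_j^2$, multiplied by $\prod x_j$ for the upper sign. Normalizing again at $\ga=0$,
\begin{align*}
D_n[\xi,\pm\xi;0,1]&=\Big(\frac{A_n(-2\be)}{A_n(2\al)}\Big)^{1/2}\frac{B_n(0,2\al)}{B_n(\ga,\de)}\prod_{j=0}^{n-1}\Big(\frac{j+\frac12-\be}{j+\frac12+\al}\Big)^{\pm1/2}\\
&\sim n^{\ga(\de-\ga/2\mp1/2)}\,2^{\ga^2/2}\,G(1+\ga)\Big(\frac{G(1-2\be)}{G(1+2\al)}\Big)^{1/2}\Big(\frac{\Gamma(\frac12-\be)}{\Gamma(\frac12+\al)}\Big)^{\mp1/2}.
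\end{align*}
By the duplication formula for $G$, the function $G(1+2a)^{1/2}\Gamma(\frac12+a)^{\mp1/2}$ is a constant multiple of $2^{a^2}(2\pi)^{-a/2}G(1+a)G(1+a\mp\frac12)$. This proves (a).

\subsection{Unequal root exponents}
For $0\le j<n$, the coefficient $\xi_{j-k}$ is $(-1)^k/(\Gamma(1+\ga+k)\Gamma(\de+n-k))$ times a polynomial in $k$ of degree $n-1$. Column $l$ of $H_n(\xi)$ corresponds to $k=-l-1$. Lagrange interpolation at $k=0,\dots,n-1$ therefore gives the entries of $\mathsf M_{\ga,\de}:=-T_n(\xi)^{-1}H_n(\xi)$:
\begin{equation}\label{Mkl}
(\mathsf M_{\ga,\de})_{kl}=\frac{\sin\pi\ga}{\pi(k+l+1)}\,\frac{\Gamma(k+1+\ga)\Gamma(l+1-\ga)}{k!\,l!}\prod_{i=n-k}^{n+l}\frac i{i+\de}.
\end{equation}
By (B5),
\begin{equation}\label{Schur}
\Delta_n\sim\cG(\ga_1,\de_1)\,\cG(\ga_2,\de_2)\,n^{\ga_1\de_1+\ga_2\de_2}\det(I-\mathsf M_{\ga_1,\de_1}\mathsf M_{\ga_2,\de_2}).
\end{equation}

Identify a matrix $\mathsf M$ with the operator on $L^2(0,1)$ whose kernel is $n\mathsf M_{\lfloor nx\rfloor,\lfloor ny\rfloor}$. Let all exponents have modulus at most $1/8$. The kernel of $\mathsf M_{\ga,\de}$ converges pointwise to that of $\mathsf K_{\ga,\de}$, and it is dominated by a constant times
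\[
|\ga|\,(xy(1-x))^{-1/8}(x+y)^{-3/4}.
\]
This majorant defines a bounded operator, by Schur's test with $x^{-1/2}$ on $x<1/2$ and a Hilbert--Schmidt bound elsewhere. So $\mathsf M_{\ga,\de}\to\mathsf K_{\ga,\de}$ strongly, and the norms are at most $1/2$ for small $\ga$.

The last product in \eqref{Mkl} is $1+O((k+l+1)/n)$ for $k\le n/2$. Hence the kernel of $\mathsf M_{\ga,\de}-\mathsf M_{\ga,\de'}$ is $O((xy(1-x))^{-1/8})$. Write
\[
\mathsf M_{\ga_1,\de_1}\mathsf M_{\ga_2,\de_2}-\mathsf M_{\ga_1,\ga_2}\mathsf M_{\ga_2,\ga_1}
=(\mathsf M_{\ga_1,\de_1}-\mathsf M_{\ga_1,\ga_2})\mathsf M_{\ga_2,\de_2}+\mathsf M_{\ga_1,\ga_2}(\mathsf M_{\ga_2,\de_2}-\mathsf M_{\ga_2,\ga_1}).
\]
In each product insert $y^{-1/4}y^{1/4}$ in the middle variable, attaching $y^{-1/4}$ to the difference. By dominated convergence, all four factors converge in Hilbert--Schmidt norm. Thus the left side converges in trace norm.

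It follows that the determinant in \eqref{C} is well defined and equals
\[
\lim_{n\to\infty}\frac{\det(I-\mathsf M_{\ga_1,\de_1}\mathsf M_{\ga_2,\de_2})}{\det(I-\mathsf M_{\ga_1,\ga_2}\mathsf M_{\ga_2,\ga_1})}.
\]
The denominator corresponds to $\al_1=\al_2$ and $\be_1+\be_2=0$. By the previous subsection and \eqref{Schur}, it is asymptotic to $(2/n)^{\ga_1\ga_2}/\cG(\ga_1,\ga_2)$. This proves (b), and with it \eqref{Cprod}. The case $\ga_2=0$ is immediate from \eqref{C}. \qed

\section{Asymptotics of the Determinants with Fisher--Hartwig Symbols}

In this section we prove Theorem \ref{main}. Write $D_n(p)=D_n[\phi_p,d\phi_p;0,s]$. The normalized determinant
\[
F_n(p):=\frac{D_n(p)}{E_0(p)\,n^{\Om(p)}}
\]
is holomorphic in $\cD$. For $\ep>0$ let $\rho=e^{-\ep}$, and consider the symbol of Szeg\H{o} type
\[
\phi^\ep=e^{V^\ep}:=e^V\prod_{\tau\in Z}(1-\rho z/\tau)^{\ga_\tau}(1-\rho\tau/z)^{\de_\tau}.
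\]
Fix a small $\varkappa>0$, depending only on $Z$, $V$ and $U$. With distance measured along $\T$, define
\begin{equation}\label{contours}
\lambda(z):=\frac\ep4+\min\{\varkappa,\dist(z,Z)\},\qquad\Sigma_j:=\{ze^{j\lambda(z)}:z\in\T\},\quad j=-1,1,2.
\end{equation}

\subsection{A complete expansion for small exponents}
Put
\[
\theta_\tau:=\ga_\tau+\ga_{\bar\tau}-\de_\tau,\qquad\zeta_\tau:=\tau^nn^{-\theta_\tau}.
\]
Let $\cI$ be the set of $(m,k)\in\Z_{\ge0}\times\Z^Z$ with $\sum k_\tau=0$ and $\sum|k_\tau|\le2m$. Let $\cI_\nu$ be its finite subset where $m<2\nu$. For such $k$ we have $\zeta^k:=\prod\zeta_\tau^{k_\tau}=\varpi_k^nn^{-k\cdot\theta}$.

\begin{lemma}\label{small}
There are a polydisc $\B$ about $p=0$ and bounded holomorphic functions $c_{m,k}$ on $\B$, $(m,k)\in\cI$, such that $c_{0,0}=E/E_0$ and, for every $\nu\ge1$,
\[
F_n(p)=\sum_{(m,k)\in\cI_\nu}c_{m,k}(p)\,n^{-m}\zeta^k+O(n^{-\nu})\qquad\text{uniformly on }\B.
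\]
\end{lemma}

\begin{proof}
Assume $|\ga_\tau|,|\de_\tau|\le1/100$. Then $|\theta_\tau|<1/32$, and $|n^{-m}\zeta^k|\le n^{-9m/10}$ on $\cI$. We apply Theorem \ref{smooth} to $\phi^\ep$ with $\ep=t/n$, $0<t\le1$, so that $f,g,\psi,K$ now refer to $V^\ep$. All estimates below hold for large $n$, uniformly in $t$ and $p$.

\emph{Step 1: operators on contours.}
The functions $1/g$ and $\tilde g$ continue analytically to $1\le|z|\le e^{3\varkappa}$, apart from the cuts $\tau[e^\ep,\infty)$, $\tau\in Z$. In \eqref{KK} we may therefore take $x\in\Sigma_2$ and $y\in\Sigma_1$. Indeed, increasing $\varkappa$ from $0$ in \eqref{contours} deforms two circles into these contours without meeting a cut or a pole of $L$.

Put $X=n\log|x|$ and $Y=n\log|y|$. We integrate kernels against $n\,dx/(2\pi ix)$ and $n\,dy/(2\pi iy)$, and use the moduli of these measures to define the $L^2$ spaces. Then $K'_{\ge n}=\mathcal X\cA\mathcal Y$, where
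\[
\mathcal X(j,x)=\frac{e^{X/2}}{x^jg(x)},\qquad
\cA(x,y)=\frac{L(x,y)}n\,e^{-(X+Y)/2},\qquad
\mathcal Y(y,k)=\frac{e^{Y/2}\tilde g(y)}{n\,y^k}.
\]
For fixed $t$ and $n$ these operators are Hilbert--Schmidt. The kernel of $\cB:=\mathcal Y\mathcal X$ is
\[
\cB(y,x)=\frac{\tilde g(y)}{g(x)}\,\frac{(xy)^{-n}\,e^{(X+Y)/2}}{n\,(1-(xy)^{-1})}.
\]

Each contour consists of wedges at the points of $Z$, joined by circular arcs. For $\tau,\sigma\in Z$ we parametrize the wedges by
\[
x=\tau e^{u/n},\quad u=\tfrac t2+2|a|+ia,\qquad y=\bar\sigma e^{v/n},\quad v=\tfrac t4+|b|+ib,\qquad|a|,|b|\le\varkappa n.
\]
We enlarge the spaces by allowing all real $a,b$, and extend the kernels by zero. On the infinite wedges $X=\Re u$, $Y=\Re v$, and
\begin{equation}\label{geom}
t\lesssim X\asymp|u|\asymp|t\pm u|,\qquad t\lesssim Y\asymp|v|\asymp|t\pm v|,\qquad|u\pm v|\asymp X+Y.
\end{equation}

Call a kernel \emph{regular} if it is bounded by a constant times $(XY)^{-1/8}e^{-(X+Y)/4}$, and call the best constant its \emph{size}. Call a kernel on the wedges \emph{singular} if it is bounded by a constant times
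\[
(X+Y)^{-3/4}(XY)^{-1/8}e^{-(X+Y)/4}.
\]
Singular kernels give uniformly bounded operators, by Schur's test with $X^{-1/2}$ and $Y^{-1/2}$. A regular kernel times $Y^{\pm1/4}$ is Hilbert--Schmidt, and so is a singular kernel times $Y^{1/4}$, uniformly in $t$. Consequently, composing a regular kernel with a regular or singular one, through the variable $y$, gives an operator whose trace norm is controlled by the two constants.

\emph{Step 2: the contribution of $K''$.}
The function $f$ is analytic in $1\le|z|\le e^\varkappa$ and uniformly bounded on the outer circle, so $\|R_j\|_\infty=O(e^{-\varkappa j})$. The functions $\psi$ and $g$ are uniformly bounded in $L^{32}$, and the transpose of $\Pi$ is bounded on $L^{32}$ by (B3). Hence
\[
K''_{jk}=\int_\T z^k\,\mathsf k_j\,dm\qquad\text{with}\quad\|\mathsf k_j\|_{L^{16}}=O(e^{-\varkappa j}).
\]
Summing the $\ell^2$ norms of the rows gives $\|K''_{\ge n}\|_{\rm tr}=O(e^{-\varkappa n})$.

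Let $R=(I+K''_{\ge n})^{-1}-I$. From $R=-K''_{\ge n}(I+R)$ we get $R_{jk}=O(e^{-\varkappa j})$. Then $R=-(I+R)K''_{\ge n}$ shows that the rows of $R$ have the same integral representation as those of $K''$, with the same bound. By H\"older's inequality,
\[
\Big|\sum_{j,k\ge n}y^{-j}R_{jk}x^{-k}\Big|\lesssim e^{-\varkappa n}|xy|^{-n}(|x|-1)^{-1/16}.
\]
Also $|\tilde g(y)/g(x)|\le n^{O(1)}(XY)^{-1/16}$. So $\cB'':=\mathcal YR\mathcal X$ is regular with exponentially small size, and
\begin{equation}\label{red}
\det(I+K_{\ge n})=\det(I+K''_{\ge n})\det\big(I+\cA(\cB+\cB'')\big),\qquad\det(I+K''_{\ge n})=1+O(e^{-\varkappa n}).
\end{equation}

\emph{Step 3: expansion of the kernels.}
Suppose that $x$ or $y$ lies on a circular arc. Then $X+Y\ge\varkappa n$, and $|x-y|$ and $|1-xy|$ are bounded below. These parts of $\cA$ and $\cB$ are therefore regular with exponentially small size.

On the wedges, \eqref{fg} gives
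\[
g(\tau e^{u/n})=n^{-\theta_\tau}g_\tau(u)\,H_\tau(u/n,t/n),\qquad g_\tau(u):=(t-u)^{\ga_\tau}(t+u)^{\ga_{\bar\tau}-\de_\tau},
\]
where $H_\tau$ is holomorphic and nonzero near $(0,0)$. The $(\sigma,\tau)$ block of $\cB$ is thus
\[
\frac{\zeta_\sigma}{\zeta_\tau}\cdot\frac{g_\sigma(-v)}{g_\tau(u)}\,e^{-u-v+(X+Y)/2}\cdot
\frac{H_\sigma(-v/n,t/n)}{H_\tau(u/n,t/n)\;n\,(1-\sigma\bar\tau e^{-(u+v)/n})}.
\]
The last fraction has the form $H/(u+v)$ with $H(0)=1$ if $\sigma=\tau$, and the form $H/n$ otherwise. Here $H$ denotes a holomorphic function of $(u/n,v/n,t/n)$ on a fixed polydisc, which contains the range of these variables when $\varkappa$ is small. Likewise, each term of $L/n$ has the form $H/(u\pm v)$ or $H/n$.

Expand each $H$ by Taylor's formula. The terms of order $n^0$ are the singular kernels
\begin{equation}\label{A0B0}
\begin{split}
(\cA_0)_{\tau\sigma}&=\Big(\frac{\chi\tau^{-s}\,\mathbf 1_{\sigma=\bar\tau}}{u-v}-\frac{\mathbf 1_{\sigma=\tau}}{u+v}\Big)e^{-(X+Y)/2},\\
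(\cB_0)_{\sigma\tau}&=\mathbf 1_{\sigma=\tau}\,\frac{g_\tau(-v)}{g_\tau(u)}\,\frac{e^{-u-v+(X+Y)/2}}{u+v}.
\end{split}
\end{equation}
By \eqref{geom}, a monomial of degree $m\ge1$ in $u,v,t$, divided by $u\pm v$, is $O((X+Y)^{m-1})$. Moreover, $|g_\sigma(-v)/g_\tau(u)|\asymp Y^{\Re\theta_\sigma}X^{-\Re\theta_\tau}$. So all further Taylor terms, and the remainders, are regular. Extending the Taylor terms to the infinite wedges adds regular kernels of exponentially small size. We obtain expansions to all orders,
\begin{equation}\label{ABexp}
\cA\sim\cA_0+\sum_{m\ge1}n^{-m}\cA_m,\qquad
\cB+\cB''\sim\cB_0+\sum_{m\ge1}\sum_{\sigma,\tau}n^{-m}\frac{\zeta_\sigma}{\zeta_\tau}\,\cB_m^{\sigma\tau},
\end{equation}
with remainders measured by their size as regular kernels. The coefficients with $m\ge1$ are regular, supported on the wedges, independent of $n$, and holomorphic in $p$.

\emph{Step 4: expansion of the determinant.}
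At $p=0$ we have $\cB_0\cA_0=0$. Indeed,
\[
\int\frac{e^{-u}\,du}{(u+v)(u\pm v')}=0,
\]
as one sees by closing the $u$-wedge to the right, where there are no poles. Thus $(I+\cA_0\cB_0)^{-1}=I-\cA_0\cB_0$ at $p=0$. The operator $\cB_0$ is holomorphic in $p$ and bounded uniformly in $t$. By Cauchy's estimate, $I+\cA_0\cB_0$ has a uniformly bounded inverse on a polydisc $\B$ that does not depend on $t$.

Factor $I+\cA_0\cB_0$ out of the last determinant in \eqref{red}. By Step 1 and \eqref{ABexp}, what remains is $\det(I+\mathcal W)$, where $\mathcal W$ has an expansion in trace norm in the monomials $n^{-m}\zeta^k$, $(m,k)\in\cI$, $m\ge1$. In particular, $\|\mathcal W\|_{\rm tr}=O(n^{-9/10})$. Since $\cI$ is closed under addition, the Fredholm series gives
\begin{equation}\label{texp}
D_n[\phi^\ep,d\phi^\ep;0,s]=\mathcal E[V^\ep]\,\det(I+\cA_0\cB_0)\Big(\sum_{(m,k)\in\cI_\nu}b_{m,k}(t,p)\,n^{-m}\zeta^k+O(n^{-\nu})\Big).
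\end{equation}
Here $b_{0,0}=1$, and each $b_{m,k}$ is independent of $\nu$, holomorphic in $p$, and bounded on $(0,1]\times\B$.

By \eqref{A0B0}, $\det(I+\cA_0\cB_0)=\prod_o\mathcal T_o(t)$, where $o$ runs over the orbits $\{\tau,\bar\tau\}$ in $Z$. For $\tau=\pm1$, the factor $\mathcal T_o(t)$ depends only on $t$, $\ga_\tau$, $\de_\tau$ and $\chi_\tau$. For a nonreal pair, conjugation by a constant diagonal matrix replaces both numbers $\chi\tau^{\mp s}$ by $1$. In that case $\mathcal T_o(t)$ depends only on $t$ and the four exponents.

\emph{Step 5: the limit $t\to0$.}
For $k\ge1$,
\[
V^\ep_k=V_k-\frac{\rho^k}k\sum_\tau\ga_\tau\tau^{-k},\qquad V^\ep_{-k}=V_{-k}-\frac{\rho^k}k\sum_\tau\de_\tau\tau^k.
\]
Insert these in \eqref{Esm} and sum the logarithmic series. As $\ep\to0$, we get
\[
\mathcal E[V^\ep]\sim E_0(p)\prod_{\tau\in Z}(1-\rho^2)^{-\ga_\tau(\de_\tau-\ga_{\bar\tau}/2)}(1-\rho)^{\chi_\tau\ga_\tau/2}.
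\]
For fixed $n$ and $t\to0$, the prefactor in \eqref{texp} is therefore $(1+o(1))\,E_0\,n^\Om\prod_oC_o(t)$, where
\[
C_o(t):=\mathcal T_o(t)\prod_{\tau\in o}2^{-\ga_\tau(\de_\tau-\ga_{\bar\tau}/2)}\,t^{-\omega_{\tau\tau}}.
\]
The left side of \eqref{texp} tends to $D_n(p)$, because $\phi^\ep\to\phi$ in $L^1$.

First take $Z=o$. Fixing one large $n$ shows that $C_o(t)$ stays bounded as $t\to0$. Every limit point $C_o$ satisfies $F_n=C_o(1+O(n^{-9/10}))$ for all large $n$. So the limit $C_o=\lim_{t\to0}C_o(t)$ exists. It is bounded on $\B$ and is the uniform limit of $F_n$, hence holomorphic.

For general $Z$, use Montel's theorem to choose a sequence $t\to0$ along which all $b_{m,k}(t,\cdot)$ converge. Passing to the limit in \eqref{texp} for each fixed $n$ gives the asserted expansion, with $c_{0,0}=\prod_oC_o$.

\emph{Step 6: identification of $C_o$.}
Shrink $\B$ so that Theorem \ref{models} applies. Take $Z=\{1\}$, $V=U=0$, $s=1$ and $\chi=\pm1$. Then $E_0=2^{\mp\ga/2}$, and Theorem \ref{models}(a) gives $C_o=C_\pm$. By Step 4, this settles both points $\pm1$ in all cases of \eqref{adm}.

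For a pair, we apply the same argument to $\Delta_n$ on $L^2(\T)\otimes\C^2$. Take $\phi=\diag(\xi^{(1)},\xi^{(2)})$, regularized as above, $U=0$, $N=I$ and $J(x_1,x_2)=z^{-1}(\tilde x_2,\tilde x_1)$. The regularized $\Delta_n$ is the determinant of $P_n\phi(I+J)P_n$. For diagonal symbols, $Ja=a^\star J$ with $a^\star=\diag(\tilde a^{(2)},\tilde a^{(1)})$. Thus \eqref{fg} and \eqref{Afact} hold with $\La^\star$ in place of $\tilde\La$.

The trace of $S-T$ now vanishes, since this operator is off-diagonal. In each component, $\La_k^2$ is replaced by $\La^{(1)}_k\La^{(2)}_k$. So the constant in \eqref{BO} becomes
\[
(1-\rho^2)^{-(\ga_1\de_1+\ga_2\de_2-\ga_1\ga_2)}.
\]
Furthermore $K''=0$, and $g^{(1)}=(1-\rho z)^{\ga_1}(1-\rho/z)^{\ga_2-\de_1}$, with the symmetric formula for $g^{(2)}$. The $(i,i')$ block of $K'$ is given by \eqref{KK} with the ratio $\tilde g^{(i')}(y)/g^{(i)}(x)$, where $L$ is replaced by $(1-xy)^{-1}$ if $i=i'$ and by $(x-y)^{-1}$ if $i\ne i'$.

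Steps 1, 3 and 4 apply to these blocks, with one wedge in each component. They produce exactly the operators \eqref{A0B0} of a pair, with $\chi\tau^{\mp s}$ replaced by $1$. Step 5 then gives $\Delta_n\,n^{-(\ga_1\de_1+\ga_2\de_2-\ga_1\ga_2)}\to C_o$. By Theorem \ref{models}(b), $C_o=C$.
\end{proof}

\subsection{A polynomial bound for all exponents}

\begin{lemma}\label{bound}
For every compact subset of $\cD$ there is $A_0>0$ such that $F_n(p)=O(n^{A_0})$ uniformly on it.
\end{lemma}

\begin{proof}
It suffices to bound $D_n(p)$ in a small neighborhood of a given point of $\cD$. All estimates below are uniform there. Take $\ep=1/n$ and put $\ell(z)=1/n+\dist(z,Z)$.

Let $\mathfrak I$ be the class of sequences of operators $X_n'+X_n''$ on $L^2(\T)$ such that
\[
\|X'_n\|=O(1),\qquad\|X'_n\|_{\rm tr}=O(\log n),\qquad\operatorname{rank}X''_n=O(1),\qquad\|X''_n\|\le n^{O(1)}.
\]
It is closed under sums, products, and multiplication by uniformly bounded sequences. If $X_n\in\mathfrak I$ has singular values $s_j$, then
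\begin{equation}\label{detI}
|\det(I+X_n)|\le\prod_j(1+s_j)\le(1+\|X_n\|)^{\operatorname{rank}X''_n}\,e^{\|X'_n\|_{\rm tr}}\le n^{O(1)}.
\end{equation}

\emph{Step 1: weighted projections.}
Let $u$ be a fixed function of Szeg\H{o} type times $\prod_\tau(1-\rho z/\tau)^{a_\tau}(1-\rho\tau/z)^{b_\tau}$. Suppose that no $e_\tau:=\Re(a_\tau+b_\tau)$ lies in $\frac12+\Z$. We claim that
\begin{equation}\label{Pu}
P^u:=uPu^{-1}\equiv P\pmod{\mathfrak I}.
\end{equation}
Write $u=u_0q$, where $q$ is a product of integer powers of the $1-\rho z/\tau$, and the exponents of $u_0$ satisfy $|e_\tau|<\frac12$. Since $q$ is rational of bounded degree, $P^u-P^{u_0}=u_0[q,P]u^{-1}$ has bounded rank and polynomially bounded norm. So we may assume $u=u_0$.

Near $\tau$ we have $|u|\asymp\ell^{e_\tau}$. The weights $|u|^2$ then have uniformly bounded $A_2$ characteristic, and $\|P^u\|=O(1)$ by (B3). Represent $u$ on $\T$ by its Cauchy integral over $\Sigma_1\cup\Sigma_{-1}$. The commutator of $(x-z)^{-1}$ with $P$ has the rank one kernel $-z'/((x-z)(x-z'))$. Hence
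\[
\|P^u-P\|_{\rm tr}\le\int_{\Sigma_1\cup\Sigma_{-1}}|u(x)|\;\Big\|\frac1{x-\cdot}\Big\|_{L^2}\Big\|\frac1{(x-\cdot)\,u}\Big\|_{L^2}|dx|.
\]
On the arcs the integrand is $O(1)$. On the wedge at $\tau$, with $\lambda=\lambda(x/|x|)$, we have $|x-z|\asymp\lambda+|z-\tau|$ for $z\in\T$. Since $|e_\tau|<\frac12$, the three factors are $O(\lambda^{e_\tau})$, $O(\lambda^{-1/2})$ and $O(\lambda^{-e_\tau-1/2})$. The integral is thus $O(\int_\T\lambda^{-1}dm)=O(\log n)$, which proves \eqref{Pu}.

Since $P_n=P-z^nPz^{-n}$, we also have $P_n^u:=uP_nu^{-1}\equiv P_n\pmod{\mathfrak I}$.

\emph{Step 2: smoothing the symbols.}
Choose $\varphi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-2,2]$, and let $k_n(z)=\sum_m\varphi(m/n)z^m$. Then $\int k_n\,dm=1$, and Poisson summation gives $|k_n(z)|\lesssim n(1+n|z-1|)^{-\nu}$ for every $\nu$. Convolving $\phi$ and $d\phi$ with $k_n$ does not change $D_n(p)$. Define $v_1,v_2$ by
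\[
k_n*\phi=\phi^\ep(1+v_1),\qquad k_n*(d\phi)=\phi^\ep(d+v_2).
\]
We claim that $|v_1|+|v_2|\lesssim1/(n\ell)$.

If $n\ell(z)\ge4$ and $\dist(z',z)\le\ell(z)/4$, then
\[
\frac{\phi(z')}{\phi^\ep(z)}=1+O\Big(\frac{|z-z'|+1/n}{\ell(z)}\Big).
\]
Such $z'$ contribute $O(1/(n\ell))$ to $v_1(z)=\int k_n(z/z')(\phi(z')/\phi^\ep(z)-1)\,dm(z')$. Next, because $\Re\al_\tau>-\frac12$, the mean of $|\phi|$ over any arc of length $1/n$ is comparable to $|\phi^\ep|$ on that arc. If the arc is at distance $j/n$ from $z$, this mean is at most $O((1+j)^{a}|\phi^\ep(z)|)$ for a fixed $a$. The rapid decay of $k_n$ then handles the remaining $z'$, as well as the case $n\ell(z)<4$. The same argument applies to $v_2$, since $d$ is smooth.

In particular, $\|v_i\|_\infty=O(1)$ and $\|v_i\|_{L^1}=O(n^{-1}\log n)$. So the operators $\Phi:=1+v_1+\chi(d+v_2)J$ are uniformly bounded. An $n\times n$ Toeplitz or Hankel matrix with symbol $v$ has trace norm at most $n\|v\|_{L^1}$, being an integral of rank one matrices. The Hankel matrix of $d$ is trace class. Therefore
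\begin{equation}\label{Phi}
P_n\Phi P_n-P_n\in\mathfrak I.
\end{equation}

\emph{Step 3: conjugation.}
Let $\phi_\pm=\exp V^\ep_\pm$. By triangularity, as in Section \ref{secsmooth},
\[
D_n(p)=\det(I+X_n),\qquad X_n:=P_n\phi_+^{-1}P\,\phi^\ep\,\Phi\,P\phi_-^{-1}P_n-P_n.
\]
Let $W=\prod_\tau|1-\rho z/\tau|^{b}$ with $b$ real. This function is even, so it commutes with $\Phi$. Choose $b$ so that none of $b$, $b-\Re\de_\tau$, $b-2\Re\al_\tau$ lies in $\frac12+\Z$. With $u=W/\phi_-$, Step 1 gives
\[
uX_nu^{-1}=P_n^u\,P^{W/\phi^\ep}\,\Phi\,P^W\,P_n^u-P_n^u\equiv P_n\Phi P_n-P_n\pmod{\mathfrak I}.
\]
Now \eqref{Phi} and \eqref{detI} prove the lemma.
\end{proof}

\subsection{Continuation of the expansion}
For $i=(m,k)\in\cI$ put $\mu_i(p)=-m-k\cdot\theta(p)$ and $\varpi_i=\varpi_k$. The linear forms $\theta_\tau$ are independent, so the affine functions $\mu_i$ are distinct. Call $p$ \emph{generic} if $k\cdot\theta(p)\notin\Z$ for all nonzero $k\in\Z^Z$. Generic points are dense in $\cD$.

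\begin{lemma}\label{cont}
Each $c_i$ extends meromorphically to $\cD$ and is holomorphic at generic points. The function $C$ extends holomorphically to $\Re\al_1,\Re\al_2>-\frac12$.

Moreover, fix a compact subset of $\cD$ and a number $a>0$. For every sufficiently large $\nu$ there is a polynomial $\mathsf P$, nonzero at generic points, such that the functions $\mathsf Pc_i$, $i\in\cI_\nu$, are holomorphic near that set and, uniformly on it,
\begin{equation}\label{global}
\mathsf P(p)\Big(F_n(p)-\sum_{i\in\cI_\nu}c_i(p)\,\varpi_i^n\,n^{\mu_i(p)}\Big)=O(n^{-a}).
\end{equation}
\end{lemma}

\begin{proof}
Take convex domains $\B\subset\cO'\Subset\cO\Subset\cD$. Let $\vartheta$ be given by (B4), and let $A_0$ be given by Lemma \ref{bound} for $\overline{\cO}$.

Fix $i\in\cI$, and take $\nu$ so large that $i\in\cI_\nu$. In the following products, $j$ runs over the elements of $\cI_\nu\setminus\{i\}$ with $\varpi_j=\varpi_i$. Choose $\varphi_0\in C_c^\infty(1,2)$ with integral $1$, and put
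\[
\mathsf P_{i,\nu}:=\prod_j(\mu_i-\mu_j),\qquad\varphi:=\prod_j\Big(-\frac d{dx}\,x+\mu_i-\mu_j\Big)\varphi_0.
\]
Integration by parts gives $\int\varphi\,dx=\mathsf P_{i,\nu}$ and $\int\varphi\,x^{\mu_j-\mu_i}dx=0$ for these $j$. Consider the holomorphic functions
\begin{equation}\label{avg}
a_l(p):=2^{-l}\sum_n\varphi(n/2^l)\,\varpi_i^{-n}\,n^{-\mu_i(p)}F_n(p),\qquad l\ge1.
\end{equation}
Let $\varpi\in\T$. By Poisson summation, $2^{-l}\sum_n\varphi(n/2^l)\varpi^nn^\mu$ differs from $\mathbf 1_{\varpi=1}2^{l\mu}\int\varphi\,x^\mu dx$ by an error smaller than every power of $2^{-l}$, locally uniformly in $\mu$ and $p$. Lemmas \ref{small} and \ref{bound} therefore give
\[
a_l=\mathsf P_{i,\nu}\,c_i+O(2^{(A-\nu)l})\ \text{ on }\B,\qquad a_l=O(2^{Al})\ \text{ on }\cO,
\]
where $A=A_0+\sup_\cO|\mu_i|$ does not depend on $\nu$. By (B4), $a_{l+1}-a_l=O(2^{(A-\vartheta\nu)l})$ on $\cO'$.

For $\nu>A/\vartheta$, the sequence $a_l$ thus converges uniformly on $\cO'$ to a holomorphic extension of $\mathsf P_{i,\nu}c_i$. Exhausting $\cD$ proves the first assertion.

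Apply this with $i=(0,0)$ and $Z=\{\tau,\bar\tau\}$, where $\tau$ is not a root of unity. Then $\varpi_k=1$ and $\sum k_\tau=0$ force $k=0$, so $\mathsf P_{i,\nu}$ is a nonzero constant. Hence $c_{0,0}=C$ has no poles.

Return to general $Z$. If $\Re\mu_i>A_0$ somewhere in $\cO$, then $a_l\to0$ on an open set, and so $c_i\equiv0$. Thus every $i$ with $c_i\not\equiv0$ satisfies $\Re\mu_i\le A_0$ on $\cO$. Given $\nu$, let $\mathsf P=\prod_{i\in\cI_\nu}\mathsf P_{i,\nu'}$, with $\nu'$ so large that all $\mathsf Pc_i$, $i\in\cI_\nu$, are holomorphic near $\overline\cO$. The left side of \eqref{global} is then $O(n^{A_0})$ on $\cO$ and $O(n^{-\nu})$ on $\B$. By (B4), it is $O(n^{A_0-\vartheta\nu})$ on $\cO'$.
\end{proof}

\subsection{Asymptotics of $D_n[\phi,d\phi;r,r+s]$}
By Lemma \ref{cont} and \eqref{Cpm}, $E$ is holomorphic in $\cD$, and $E_0c_{0,0}=E$ there. Since $(1-z/\tau)/(1-\tau/z)=-z/\tau$, we have $z^{-r}\phi_p=\varpi_k\phi_{p+k}$ whenever $\sum k_\tau=-r$. Hence
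\begin{equation}\label{shift}
D_n[\phi_p,d\phi_p;r,r+s]=\varpi_k^n\,D_n(p+k).
\end{equation}
It therefore suffices to treat $r=0$. A direct calculation gives
\[
\Om(p+k)=\Om(p)-k\cdot\theta(p)-q(k),\qquad q(k):=\sum_\tau\big(k_\tau^2+\tfrac12k_\tau k_{\bar\tau}+\tfrac12\chi_\tau k_\tau\big)\in\Z.
\]
The quadratic part of $q$ is positive definite. So $\Om_*$ exists and $\mathcal M$ is finite.

Let $p$ be generic and $\sum k_\tau=0$. Then $p+k$ is generic too, because $\theta(p+k)-\theta(p)$ is an integer vector. Apply \eqref{global} to both sides of $D_n(p)=\varpi_k^nD_n(p+k)$. We get two finite sums of terms $\varpi^nn^\mu$, whose difference is $O(n^{-a})$ with $a$ as large as we wish. The averaging \eqref{avg} isolates any one term with $\Re\mu>-a$, so corresponding coefficients agree.

By genericity, the exponents in $\Om(p+k)+\Z$ come only from the indices $(m,k)$ on the left and $(m',0)$ on the right, and they match when $m'=m-q(k)\ge0$. With the convention $c_{m,k}=0$ outside $\cI$, we conclude that
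\begin{equation}\label{lead}
c_{m,k}=0\quad\text{for }m<q(k),\qquad E_0(p)\,c_{q(k),k}(p)=E(p+k).
\end{equation}
By density, these are identities of meromorphic functions on $\cD$.

Finally, let $p_0\in\cD$ be arbitrary, let $\Om_*$ and $\mathcal M$ be those of $p_0$, and let $\eta>0$. The function
\[
u_n(p):=D_n(p)-\sum_{k\in\mathcal M}\varpi_k^n\,n^{\Om(p+k)}E(p+k)
\]
is holomorphic in $\cD$. Apply \eqref{global} on a closed ball about $p_0$. Choose $a$ so that $\Re\Om-a\le\Om_*-1$ on the ball, and $\nu$ so that also $2\nu>q(k)$ for all $k\in\mathcal M$.

Take a complex line through $p_0$ on which $\mathsf P\not\equiv0$. In this line take a small circle about $p_0$ on which $\mathsf P$ has no zeros. On the circle the $c_i$, $i\in\cI_\nu$, are bounded, and the index $(m,k)$ contributes $O(n^{\Re\Om(p+k)-m+q(k)})$ to $D_n(p)$. By \eqref{lead}, only the indices with $m>q(k)$, and those with $m=q(k)$ and $k\notin\mathcal M$, survive in $u_n$. There are finitely many of them, and at $p_0$ each of their exponents has real part at most $\Om_*-1$.

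If the circle is small enough, it follows that $u_n=O(n^{\Om_*-1+\eta})$ on it. By the maximum principle, the same bound holds at $p_0$. This is \eqref{mainformula}, and Theorem \ref{main} is proved. \qed

\end{document}
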